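\documentclass{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\sign{\mathrm{sign}}
\def\vol{\mathrm{vol}}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\newtheorem{dt}[thry]{Definition}

\begin{document}

\title{Optimal lower bounds for the fibres of real central projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many real solutions a central projection can guarantee, for any smooth real projective variety embedded by a high power of an ample line bundle. The topological degree reaches a fraction $c_n$ of the complex degree and no more, where $c_n=1,\frac34,\frac23,\frac{115}{192},\dots$ depends only on the dimension. We also find all asymptotic relations between the degree and the size of the smallest real fibre. The true lower bounds can be much larger than any degree: every variety with a real point has projections of arbitrarily large complex degree in which all real fibres contain only a bounded number of non-real points. More generally, we construct $k$-dimensional linear families of equations in which every real system has at most $O(k)$ non-real solutions, and we show that this order is optimal.
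\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A system of real polynomial equations need not have a real solution, so it is valuable to know families of systems in which many real solutions are forced. Most known families come from a signed count. Examples are the invariants of Welschinger \cite{W}, the degree of the Wronski map \cite{EG}, and the degrees of projections of toric varieties \cite{SS}.

The last two examples belong to the following framework. Let $X$ be a smooth real projective variety of dimension $n$ with a real point, and let $L$ be an ample line bundle. Real sections $f_0,\dots,f_n$ of $L^d$ without common zero define a finite map $f:X\to\P^n$ of complex degree $D=d^n\deg L$. It is a central projection of $X$ in the embedding given by $L^d$. Its real fibres are the solution sets of the systems of $n$ independent equations chosen from the span of the $f_i$. The best lower bound valid for this family of systems is the least number $r(f)$ of real points in a regular real fibre. If a relative orientation $\mu$ is given, then
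\begin{equation}\label{basic}
|\deg_\mu f|\le r(f)\le D .
\end{equation}
Okonek and Teleman \cite{OT} proved a wall crossing formula for $\deg_\mu f$ and deduced that its values form a symmetric arithmetic progression of step $2$. Their theory leaves open where this progression ends. It also leaves open how large $r(f)$ can be.

Answers were known in special cases. For $X=\P^n$ the largest degree is given by Khovanskii's theorem on the index of polynomial vector fields \cite{Kh}, which continues work of Petrovsky--Oleinik \cite{PO} and Arnold \cite{Ar}. A sparse analogue on the positive orthant is studied in \cite{Bi}. For curves, Ahlfors' theorem \cite{Ah} says that $r(f)=D$ can be achieved exactly when the real locus separates the complex curve. Kummer and Shamovich \cite{KS} showed that this does not extend to $n\ge2$. There $r(f)=D$ forces $X(\R)$ to be a union of spheres and projective spaces, and $D$ is then determined by $X(\R)$; see also \cite{KLM}. In particular it never happens for $X=\P^n$ with $n,d\ge 2$.

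In this article we answer both questions asymptotically, for every $X$. The first section fixes notation and gives a method for placing prescribed polynomial maps on $X$.

The second section concerns the degree. Put
$$c_n:=\vol\big\{x\in[-\tfrac12,\tfrac12]^n:\ |x_1+\dots+x_n|\le\tfrac12\big\}=\frac1\pi\int_{-\infty}^{\infty}\Big(\frac{\sin t}{t}\Big)^{n+1}dt ,$$
so that $c_1=1$, $c_2=\frac34$, $c_3=\frac23$, $c_4=\frac{115}{192}$. Let
$$\Pi_n:=\{(\delta,\rho)\in\R^2:\ |\delta|\le c_n,\ |\delta|\le\rho\le1\}.$$

\medskip
\noindent{\bf Theorem A} (range of the degree). {\it Let $d\to\infty$ through the integers for which a relative orientation $\mu$ exists. Then, uniformly in $\mu$:
\begin{enumerate}
\item The degrees $\deg_\mu f$ are exactly the integers $-M,-M+2,\dots,M$, where
$$M=c_nD+O(d^{n-1}).$$
\item The set of all pairs $\big(\deg_\mu f/D,\ r(f)/D\big)$ converges to the polygon $\Pi_n$ in the Hausdorff metric.
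\end{enumerate}}
\medskip

Thus the limit depends neither on $X$, nor on $L$, nor on the topology of $X(\R)$. The inequalities (\ref{basic}) and the bound $c_n$ are the only asymptotic constraints.

The third section shows that $r(f)$ can come within a \emph{constant} of $D$, and that the same is true for much larger families of equations. No orientability is needed here. Put $C_n:=n^2(n+1)!$.

\medskip
\noindent{\bf Theorem B} (lower bounds close to the complex degree). {\it There is an integer $a\ge1$ such that the following holds with $e:=a^n\deg L$, for $n\le k\le h^0(L^d)$.
\begin{enumerate}
\item If $a$ divides $d$, there is a non-empty open set of $k$-dimensional real subspaces $V\subset H^0(X,L^d)$ such that any $n$ linearly independent elements of $V$ have at least
$$D-C_n\,e\,(k-n)$$
nondegenerate real common zeros.
\item For all large $d$ the same holds with the bound $D-C_n(k-n)-O(d^{n-1})$, where the implied constant does not depend on $k$.
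\item Conversely, every base point free real subspace $V$ of dimension $k$ contains $n$ elements which intersect transversally and have at least $k-n-1$ non-real common zeros.
\end{enumerate}}
\medskip

For $X=\P^n$ one can take $a=e=1$. The case $k=n+1$ gives a form of Ahlfors' theorem which holds in all dimensions and without topological hypotheses.

\medskip
\noindent{\bf Corollary.} {\it Every smooth real projective variety with a real point admits finite real morphisms to $\P^n$ of arbitrarily large degree in which the number of non-real points of every real fibre is bounded by a constant depending only on the variety.}
\medskip

For $n\ge2$ the constant cannot be $0$, by \cite{KS}. By Theorem A, these lower bounds cannot be obtained from the degree, which misses a fixed proportion of the solutions. For $X$ a circle, a sharp form of Theorem B is the Sturm--Hurwitz theorem \cite{Hu} on trigonometric polynomials without low harmonics.

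Several ingredients are borrowed. The upper bound in Theorem A adapts the method of isotropic subspaces of \cite{EL}, \cite{Ar}, \cite{Kh}, and the grid in Section \ref{model} is Khovanskii's example. Totally real divisors on curves are due to Scheiderer \cite{Sch}. Rescaled local models were used for hypersurfaces in \cite{GW}. Sturmfels \cite{St}, following Viro, observed that each simplex of a regular unimodular triangulation contributes one real solution to a suitable system. The new point in Theorem B is that this can be made to work for all systems of a linear family at once: a dimension count shows that no member of the family can spoil more than a few simplices.

The fourth section contains examples. We do not determine the best constants in Theorem B. Theorem A is asymptotic in $d$, so it does not describe a single embedding such as the Pl\"ucker embedding.

\section{Degrees and real fibres}

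\subsection{Central projections}

Throughout, $X$ is a smooth, geometrically connected, projective variety over $\R$ of dimension $n\ge1$ with $X(\R)\ne\emptyset$. We write $K$ for its canonical bundle, $L$ for an ample line bundle, $\deg L$ for its top self-intersection number, and $D=d^n\deg L$. Line bundles and sections are defined over $\R$. Zeros and fibres are taken in $X(\C)$ unless they are called real. A common zero of $n$ sections is \emph{nondegenerate} if they meet transversally there.

Let $\mathcal P_d=H^0(X,L^d)^{n+1}$. The \emph{wall} is the set of $f=(f_0,\dots,f_n)\in\mathcal P_d$ with a common real zero, and the components of its complement are the \emph{chambers}. Let $\mathcal P_d^\circ$ be the set of $f$ with no common zero at all. It is dense for large $d$, and its elements are finite morphisms $X\to\P^n$ of degree $D$. For $f\in\mathcal P_d^\circ$ we define $r(f)$ as the minimum of $\#\big(f^{-1}(y)\cap X(\R)\big)$ over the regular values $y\in\P^n(\R)$.

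In local coordinates $z$ and a local frame of $L^d$, the expression
$$J(f)=\det(f,\partial_1f,\dots,\partial_nf)\,dz_1\wedge\dots\wedge dz_n$$
defines a global section of $K\otimes L^{d(n+1)}$. Away from the base points it vanishes exactly at the critical points of $f$. One has $J(\gamma f)=\det(\gamma)J(f)$ for $\gamma\in GL_{n+1}(\R)$.

\begin{dt}
A relative orientation is an orientation $\mu$ of the real line bundle $K\otimes L^{d(n+1)}$ over $X(\R)$. For $f$ off the wall and a regular value $y$ of $f|_{X(\R)}$, put
$$\deg_\mu f=\sum_{x\in X(\R),\ f(x)=y}\sign_\mu J(f)(x).$$
\end{dt}

This is the degree of \cite{OT}, summed over the components of $X(\R)$. Indeed, $K\otimes L^{d(n+1)}$ is the determinant of the first jet bundle of $L^d$, so $\mu$ is an orientation parameter in the sense of \cite[Section 2.2]{OT}. The degree does not depend on $y$, it is constant on chambers, and it satisfies (\ref{basic}). We use the following consequence of the wall crossing formula.

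\begin{pr}[{\cite[Section 2.3]{OT}}]\label{nogaps}
Suppose that $L^d$ is very ample and $h^0(L^d)>n+1$. Then all values of $\deg_\mu$ have the same parity. If $m$ is a value, so is every integer of that parity between $-|m|$ and $|m|$.
\end{pr}

We will often perturb a whole family of systems at once.

\begin{lm}\label{stable}
Let $\mathcal K$ be a family of sections of a rank $n$ vector bundle on a smooth $n$-manifold, compact for the topology of $C^1$-convergence on compact sets. Suppose that every member of $\mathcal K$ has at least $m$ nondegenerate zeros. Then there is a compact set $B$ such that every section which is sufficiently $C^1$-close on $B$ to a member of $\mathcal K$ has at least $m$ nondegenerate zeros in $B$.
\end{lm}

\begin{proof}
The implicit function theorem gives the claim near each member of $\mathcal K$. Finitely many of these neighbourhoods cover $\mathcal K$.
\end{proof}

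The new zeros lie close to the old ones, so a Jacobian which does not vanish at an old zero keeps its sign at the new one. When systems are indexed by the $n$-dimensional subspaces of a vector space, we obtain a compact family by using orthonormal bases. We also recall that an isolated zero of a holomorphic map $\C^n\to\C^n$ persists under small holomorphic perturbations, even if it is degenerate.

\subsection{One totally real fibre}

\begin{dt}\label{frame}
A real frame of level $a$ is an element $(s_0,\dots,s_n)\in\mathcal P_a^\circ$ such that $s_1,\dots,s_n$ have $e=a^n\deg L$ nondegenerate real common zeros $p_1,\dots,p_e$.
\end{dt}

\begin{pr}\label{frames}
Real frames of arbitrarily large level exist.
\end{pr}

\begin{proof}
Let $L^b$ be very ample. Choose $t_1,\dots,t_{n-1}\in H^0(L^b)$ meeting transversally at a real point, and perturb them. By Bertini's theorem we may assume that they cut out transversally a smooth, geometrically connected curve $C$ with real points.

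We claim that for arbitrarily large multiples $a$ of $b$, the bundle $L^a|_C$ has a section whose zeros are all real and simple. This is a variant of a theorem of Scheiderer \cite{Sch}, and we include a proof. It is clear if the genus $g$ of $C$ is $0$, so let $g\ge 1$. Choose distinct real points $q_1,\dots,q_g$ whose sum $Q$ is nonspecial. Then $Q'\mapsto[Q'-Q]$ is a diffeomorphism from a product $I_1\times\dots\times I_g$ of disjoint real arcs around the $q_i$ onto a neighbourhood $N$ of $0$ in the compact group $\mathrm{Pic}^0(C)$. Write $\xi\mapsto Q_\xi$ for its inverse.

Let $\ell=\deg(L^b|_C)$ and $\eta=[L^{bg}|_C(-\ell Q)]$. By compactness there are arbitrarily large $u\ge3$ with $u\eta\in N$. Take $\xi_1,\dots,\xi_{u\ell-1}$ close to $0$, and define $\xi_{u\ell}\in N$ by $\sum_j\xi_j=u\eta$. Any two of the $\xi_j$ can be varied independently under this constraint. Hence for a general choice the divisors $Q_{\xi_j}$ are pairwise disjoint. Their sum belongs to the linear system of $L^{bgu}|_C$, which proves the claim.

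For large $a$ this section extends to some $s_n\in H^0(X,L^a)$. The system $t_1=\dots=t_{n-1}=s_n=0$ then has only nondegenerate real solutions. Choose $t_0\in H^0(L^b)$ which vanishes at none of them, and put
$$s_i=\prod_{j=1}^{a/b}(t_i-\varepsilon j\,t_0)\qquad(1\le i\le n-1).$$
For small $\varepsilon>0$, the system $s_1=\dots=s_n=0$ splits into $(a/b)^{n-1}$ small perturbations of the previous system, and their solution sets are disjoint. So all its solutions are real and nondegenerate. Finally choose $s_0\in H^0(L^a)$ which vanishes at none of them.
\end{proof}

\subsection{Local models}\label{local}

Fix a real frame. The functions $z_i=s_i/s_0$ are real local coordinates at each of the points $p_1,\dots,p_e$. There is $b_0$ such that for every $b\ge b_0$ one can find $\beta_1,\dots,\beta_e\in H^0(L^b)$ with $\beta_j(p_j)\neq0$ and $\beta_j(p_l)=0$ for $l\ne j$. Write a large integer $d$ as
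\begin{equation}\label{split}
d=aq+b,\qquad q\text{ odd},\qquad b_0\le b<b_0+2a .
\end{equation}
Then
\begin{equation}\label{volume}
0\le D-eq^n=O(d^{n-1}).
\end{equation}
For real polynomials $g^1,\dots,g^e$ of degree at most $q$ in $n$ variables and $\lambda>0$, put
$$T_\lambda(g^1,\dots,g^e)=\sum_{j=1}^e\beta_j\,s_0^q\,g^j(z/\lambda)\ \in H^0(X,L^d).$$

\begin{lm}\label{transplant}
In the coordinates $x=z/\lambda$ at $p_l$ and the frame $\beta_ls_0^q$, the section $T_\lambda(g^1,\dots,g^e)$ converges to $g^l(x)$ as $\lambda\to0$. The convergence is uniform, with all derivatives, on compact subsets of $\C^n$, and it is uniform when the $g^j$ stay in a bounded set.
\end{lm}

\begin{proof}
The section equals $g^l(x)+\sum_{j\ne l}(\beta_j/\beta_l)(\lambda x)\,g^j(x)$, and the holomorphic functions $\beta_j/\beta_l$ vanish at the origin.
\end{proof}

We can therefore place $e$ unrelated polynomial systems on $X$. By (\ref{volume}), together they account for all but $O(d^{n-1})$ of the solutions.

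\section{The range of the degree}

\subsection{The upper bound}

\begin{pr}\label{upper}
For every relative orientation $\mu$ and every $f\in\mathcal P_d$ off the wall,
$$|\deg_\mu f|\le c_nD+O(d^{n-1}).$$
The implied constant depends only on $X$ and $L$.
\end{pr}

\begin{proof}
(1) We first represent $\mu$ by a section of bounded degree. Squares of real line bundles are canonically oriented, so $\mu$ is the same as an orientation of $K\otimes L^w$, for any $w\equiv d(n+1)$ mod $2$. Choose such a $w$ for which $K\otimes L^w$ is generated by global sections $\sigma_i$. A positive continuous section over $X(\R)$ can be written as $\sum\varphi_i\sigma_i$ with continuous functions $\varphi_i$.

Let $\Theta$ be the sum of the squares of a basis of $H^0(L^b)$, where $L^b$ is very ample. By the Stone--Weierstrass theorem, the $\varphi_i$ can be approximated uniformly by quotients $P_i/\Theta^m$ with $P_i\in H^0(L^{2bm})$. After increasing $w$ by $2bm$, we obtain $\sigma=\sum P_i\sigma_i\in H^0(K\otimes L^w)$ which is $\mu$-positive on $X(\R)$. There are two parities and finitely many orientations, so $w$ is bounded independently of $d$ and $\mu$. Write $d(n+1)=2t+w$.

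(2) We may assume that $d$ is large and that $f$ is general in its chamber. Then each $X_i=\{f_1=\dots=f_i=0\}$ is smooth of codimension $i$. The set $Z=X_n$ consists of $D$ points, and $f_0\sigma$ vanishes at none of them. On the $D$-dimensional real vector space $H^0(Z,L^t|_Z)$ consider the nondegenerate quadratic form
$$\Phi(v)=\sum_{x\in Z}\frac{\sigma v^2}{J(f)}(x).$$
A pair of conjugate points contributes a hyperbolic plane, and a real point contributes a line of sign $\sign_\mu J(f)(x)$. So the signature of $\Phi$ is $\deg_\mu f$.

Let $C=X_{n-1}$ and $u\in H^0(C,L^{t-d})$. On $Z$ we have $J(f)=f_0\,df_1\wedge\dots\wedge df_n$. Hence $\Phi(f_0u)$ is, up to sign, the sum of the residues of
$$\frac{\sigma f_0u^2}{f_n\,df_1\wedge\dots\wedge df_{n-1}} .$$
The numerator is a section of $K\otimes L^{dn}$, so by adjunction this is a meromorphic $1$-form on $C$. Therefore $\Phi(f_0u)=0$. The section $u$ vanishes on $Z$ exactly when it is divisible by $f_n$. We have thus found an isotropic subspace of dimension
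$$h=h^0(C,L^{t-d})-h^0(C,L^{t-2d}),$$
and consequently $|\deg_\mu f|\le D-2h$.

(3) It remains to compute $h$. By Serre vanishing and duality, the numbers $h^j(X,L^m)$ with $0<j<n$ and $m\in\Z$ are bounded by a constant $B$. The sequences
$$0\to L^{m-d}|_{X_{i-1}}\to L^m|_{X_{i-1}}\to L^m|_{X_i}\to0$$
give inductively $h^j(X_i,L^m)\le2^iB$ for $0<j<n-i$. For $i\le n-1$ they then give
$$h^0(X_i,L^m)=h^0(X_{i-1},L^m)-h^0(X_{i-1},L^{m-d})+O(1),$$
uniformly in $m$, $d$ and $f$. It follows that
$$h=\sum_{i=0}^n(-1)^i\binom ni h^0(X,L^{t-d-id})+O(1).$$
Write $m_+=\max(m,0)$. We have $h^0(X,L^m)=m_+^n\deg L/n!+O(1+|m|^{n-1})$ and $t-d=\frac{n-1}2d+O(1)$. Hence
$$h=\frac D{n!}\sum_{i=0}^n(-1)^i\binom ni\Big(\frac{n-1}2-i\Big)_+^n+O(d^{n-1}).$$
By inclusion and exclusion, the coefficient of $D$ is the volume of the part of $[0,1]^n$ where $\sum x_i\le\frac{n-1}2$. This volume is $(1-c_n)/2$.
\end{proof}

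\subsection{Two models}\label{model}

Let $q=2m+1$. A \emph{model} is an $(n+1)$-tuple $g$ of real polynomials on $\R^n$ whose homogenizations of degree $q$ have no common complex zero. Since $(q-1)(n+1)$ is even, a model is canonically relatively oriented. Its degree $\deg g$ is the sum of the signs of $\det(g,\partial_1g,\dots,\partial_ng)$ over the real points of any regular real fibre which has no point at infinity.

The first model is $N=(1,x_1^q,\dots,x_n^q)$. Its fibre over $(1:\dots:1)$ has $q^n$ points, exactly one of which is real, and $\deg N=1$. The second is
$$G=\big(P(x_1+\dots+x_n-\tfrac12),\,P(x_1),\dots,P(x_n)\big),\qquad P(x)=\prod_{j=-m}^m(x-j).$$

\begin{lm}\label{grid}
The tuple $G$ is a model, and it has the following properties.
\begin{enumerate}
\item Its fibre over $y^+=(1:0:\dots:0)$ consists of $q^n$ nondegenerate points of $\R^n$.
\item The number $\Delta:=|\deg G|$ satisfies $\Delta=c_nq^n+O(q^{n-1})$.
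\item Its fibre over $y^-=(1:0:\dots:0:-1)$ contains at least $(1-c_n)q^n-O(q^{n-1})$ distinct non-real points of $\C^n$.
\end{enumerate}
\end{lm}

\begin{proof}
The last $n$ components have no common zero at infinity. Their common zeros are the integer points of $[-m,m]^n$, and the first component does not vanish there. So $G$ is a model, and (1) holds. Let $W$ be the number of these points whose coordinate sum $S$ satisfies $|S|\le m$. Counting lattice points in a dilated polytope gives $W=c_nq^n+O(q^{n-1})$.

(2) At an integer point $(j_1,\dots,j_n)$ the Jacobian is $P(S-\frac12)\prod_iP'(j_i)$. The product of the derivatives has sign $(-1)^{nm-S}$. If $|S|\le m$, the first factor has sign $(-1)^{m-S+1}$. So these $W$ points all count with the same sign. The factor $P(S-\frac12)$ has constant sign for $S>m$, and also for $S<-m$. Hence, on each of the $q^{n-1}$ lines of the grid parallel to the last axis, the other points form at most two runs with alternating signs. Thus $|\Delta-W|\le2q^{n-1}$.

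(3) Fix integers $j_1,\dots,j_{n-1}\in[-m,m]$ with sum $S'$, and put $\theta=\frac12-S'$. On the corresponding complex line, the fibre is given by
$$P(x)+P(x-\theta)=0 .$$
For $x=\theta/2+i\eta$ with $\eta\in\R$ we have $x-\theta=-\bar x$. Since $P$ is odd and real, the equation then says that $P(x)$ is real.

The vertical line $\mathrm{Re}\,x=\theta/2$ contains no root of $P$. As $\eta$ runs through $\R$, the argument of $P(x)$ changes by $\pi$ times the difference between the numbers of roots on the two sides of this line. The absolute value of this difference is
$$u=\#\{j\in\Z:\ |j|\le m,\ |j|<|\theta|/2\}\ \ge\ \min(q,|\theta|-1).$$
The limits of the argument are odd multiples of $\pi/2$. So $P(x)$ is real for at least $u$ values of $\eta$, and we obtain at least $u-1\ge\min(q,|S'|)-3$ non-real solutions.

Exactly $q-\min(q,|S'|)$ points of the grid on our complex line satisfy $|S|\le m$. Summing over all lines gives at least $q^n-W-3q^{n-1}$ non-real points.
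\end{proof}

\subsection{Proof of Theorem A}

Fix a real frame, and use the notation of Section \ref{local}. In this subsection the implied constants may depend on the frame. Let $\varepsilon_j$ be the $\mu$-sign of $dz_1\wedge\dots\wedge dz_n\otimes(\beta_js_0^q)^{n+1}$ at $p_j$.

Given models $g^1,\dots,g^e$, apply $T_\lambda$ to each of the $n+1$ components, with $\lambda$ sufficiently small. Then perturb the result slightly so that it lies in $\mathcal P_d^\circ$. We say that the resulting $f$ is \emph{assembled} from the $g^j$.

\begin{lm}\label{add}
If $f$ is assembled from $g^1,\dots,g^e$, then
$$\Big|\deg_\mu f-\sum_{j=1}^e\varepsilon_j\deg g^j\Big|\le D-eq^n .$$
\end{lm}

\begin{proof}
Choose a real point which is a regular value of all the $g^j$ and has no preimage at infinity. Consider a real regular value of $f$ close to it. By Lemma \ref{transplant}, its fibre contains $q^n$ points near each $p_j$ which approximate the fibre of $g^j$. The real ones among them contribute $\varepsilon_j\deg g^j$. The fibre has only $D-eq^n$ other points.
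\end{proof}

\begin{proof}[Proof of Theorem A]
(1) Take $g^j=\gamma_jG$, choosing the sign of $\det\gamma_j$ so that $\varepsilon_j\deg g^j=\Delta$. By Lemma \ref{add}, Lemma \ref{grid} and (\ref{volume}), the assembled map has degree $c_nD+O(d^{n-1})$. Now apply Propositions \ref{upper} and \ref{nogaps}.

(2) By (\ref{basic}) and Proposition \ref{upper}, all pairs lie within distance $O(1/d)$ of $\Pi_n$. We must show that every $(\delta,\rho)\in\Pi_n$ is approximated. Changing the sign of $f_0$ changes the sign of the degree and preserves $r(f)$, so we may assume $\delta\ge0$. Then $(\delta,\rho)$ is a convex combination of the four points
$$(c_n,1),\qquad(-c_n,1),\qquad(c_n,c_n),\qquad(0,0),$$
with weights $\tau_1,\dots,\tau_4$. Divide the indices $1,\dots,e$ into four types, with $e_i$ indices of type $i$, where $|e_i-\tau_ie|\le1$.

Choose hyperplanes $H_1,\dots,H_e\subset\P^n(\R)$, no $n+1$ of which meet. Let $E_j$ be the complement of a small open neighbourhood of $H_j$. Then every real point belongs to all but at most $n$ of the compact sets $E_j$.

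Let $\Omega$ be a neighbourhood of $y^+$ in $\P^n(\R)$ over which all fibres of $G$ consist of $q^n$ nondegenerate points of $\R^n$. The set $E_j$ is a bounded subset of an affine chart. So there are $\gamma\in GL_{n+1}(\R)$, with either sign of the determinant, such that $\gamma(\Omega)\supset E_j$. Fix a point $y_0\in\P^n(\R)$, and choose the models as follows.
\begin{itemize}
\item Type 1: $g^j=\gamma_jG$, with $\gamma_j(\Omega)\supset E_j$ and $\varepsilon_j\deg g^j=\Delta$.
\item Type 2: $g^j=\gamma_jG$, with $\gamma_j(\Omega)\supset E_j$ and $\varepsilon_j\deg g^j=-\Delta$.
\item Type 3: $g^j=\gamma_jG$, with $\gamma_j(y^-)=y_0$ and $\varepsilon_j\deg g^j=\Delta$.
\item Type 4: $g^j=\gamma_jN$, with $\gamma_j(1:\dots:1)=y_0$.
\end{itemize}
Let $f$ be assembled from them. Lemma \ref{add} gives
\begin{equation}\label{degf}
\deg_\mu f=(e_1-e_2+e_3)\Delta+O(d^{n-1}).
\end{equation}

The non-real points over $y_0$ in the models of types 3 and 4 are isolated. So they persist in the fibres of $f$ over real regular values close to $y_0$. By Lemma \ref{grid}(3) and (\ref{volume}),
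\begin{equation}\label{rup}
r(f)\le(e_1+e_2+c_ne_3)q^n+O(d^{n-1}).
\end{equation}

Now let $y$ be any real regular value of $f$. Consider the indices $j$ of type 1 or 2 with $y\in E_j$; at most $n$ indices of these types are left out. Apply Lemmas \ref{stable} and \ref{transplant} to the compact family of fibres of $g^j$ over $E_j$. They show that each such $j$ provides $q^n$ real points of $f^{-1}(y)$ near $p_j$. These points contribute $\Delta$ to the degree for type 1, and $-\Delta$ for type 2. Their total contribution is therefore at most $(e_1-e_2+n)\Delta$. By (\ref{degf}), the fibre has at least $(e_3-n)\Delta-O(d^{n-1})$ further real points. Hence
\begin{equation}\label{rlow}
r(f)\ge(e_1+e_2-n)q^n+(e_3-n)\Delta-O(d^{n-1}).
\end{equation}

Divide (\ref{degf}), (\ref{rup}) and (\ref{rlow}) by $D=eq^n+O(d^{n-1})$. Both coordinates of $(\deg_\mu f/D,r(f)/D)$ then differ from those of $(\delta,\rho)$ by at most $(2n+3)/e+O(1/d)$. This estimate is uniform in $(\delta,\rho)$ and $\mu$. By Proposition \ref{frames}, the number $e$ can be taken arbitrarily large.
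\end{proof}

\section{Lower bounds close to the complex degree}

\subsection{Sparse systems}

Let $P\subset\R^n$ be an $n$-dimensional lattice polytope with a regular unimodular triangulation. \emph{Unimodular} means that the edges at a vertex of each $n$-simplex form a basis of $\Z^n$. \emph{Regular} means that there is a function $\omega:P\cap\Z^n\to\R$ with the following property: for each $n$-simplex, some affine function agrees with $\omega$ at its vertices and is strictly smaller than $\omega$ at all other lattice points of $P$.

The number of $n$-simplices is $n!\,\vol(P)$. Let $\kappa$ be the largest number of $n$-simplices containing a common vertex. Write $\R[P]$ for the space of real Laurent polynomials with exponents in $P$.

\begin{pr}\label{sparse}
For $k\ge n$ and $e\ge1$ there are linear maps $\phi_1,\dots,\phi_e:\R^k\to\R[P]$ with the following property. For any linearly independent $u_1,\dots,u_n\in\R^k$, the $e$ systems
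$$\phi_j(u_1)=\dots=\phi_j(u_n)=0\qquad(j=1,\dots,e)$$
have together at least $e\,n!\,\vol(P)-n^2\kappa(k-n)$ nondegenerate solutions in $(\R^*)^n$.
\end{pr}

\begin{proof}
Take $e$ disjoint copies of the triangulation, with vertex set $\mathcal A=\{1,\dots,e\}\times(P\cap\Z^n)$. For each $(j,\alpha)\in\mathcal A$ we will choose a linear form $c_{j,\alpha}$ on $\R^k$. We then put
$$\phi_j(u)=\sum_{\alpha\in P\cap\Z^n}t^{\omega(\alpha)}c_{j,\alpha}(u)\,x^\alpha$$
with $t>0$ small. The systems depend only on $U=\langle u_1,\dots,u_n\rangle$, which is a point of the compact Grassmannian $G_n(\R^k)$.

(1) {\it Choice of the forms.} Call an $n$-element subset of $\mathcal A$ \emph{$U$-dependent} if the corresponding forms restrict to linearly dependent forms on $U$. Put $m=n(k-n)+1$. We claim that, for a general choice of the forms, no $U$ admits $m$ pairwise disjoint $U$-dependent sets.

Fix pairwise disjoint $n$-element sets $S_1,\dots,S_m$. For a fixed $U$, their dependence is expressed by $m$ nontrivial determinantal equations in disjoint groups of variables. So it defines a subset of codimension $m$ in the space of all choices of forms. Since $\dim G_n(\R^k)=m-1$, the union of these subsets over all $U$ is a semialgebraic set of positive codimension. There are finitely many possibilities for $S_1,\dots,S_m$, and the claim follows. Fix forms with this property.

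(2) {\it Few simplices are spoiled.} Call an $n$-simplex \emph{$U$-good} if no $n$ of its vertices form a $U$-dependent set. Take a maximal family of pairwise disjoint $U$-dependent sets. By (1), its union has at most $n(m-1)=n^2(k-n)$ elements. By maximality, this union meets every $U$-dependent set. So every simplex which is not $U$-good has a vertex in it, and there are at most $n^2\kappa(k-n)$ such simplices.

(3) {\it A good simplex gives a real solution.} Consider a $U$-good simplex in the $j$-th copy, with vertices $\alpha_0,\dots,\alpha_n$. Let $\alpha\mapsto\langle v,\alpha\rangle+v_0$ be the affine function belonging to it. Substitute $x_i=t^{-v_i}\xi_i$ for $1\le i\le n$, and divide by $t^{v_0}$. As $t\to0$, the $j$-th system converges to
$$\sum_{i=0}^nc_{j,\alpha_i}(u)\,\xi^{\alpha_i}=0\qquad\text{for all }u\in U .$$
The simplex is good, so the $n+1$ forms $c_{j,\alpha_i}|_U$ satisfy a unique linear relation up to scale, and its coefficients $\lambda_i$ are all non-zero. The limit system is therefore equivalent to
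$$\xi^{\alpha_i-\alpha_0}=\lambda_i/\lambda_0\qquad(1\le i\le n).$$
By unimodularity it has exactly one solution in $(\C^*)^n$, and this solution is real and nondegenerate.

(4) {\it One value of $t$ serves all $U$.} Apply the implicit function theorem to the finitely many $U$-good simplices. We obtain a neighbourhood $\mathcal N_U$ of $U$ and a number $t_U>0$ with the following property. For $U'\in\mathcal N_U$ and $0<t<t_U$, each $U$-good simplex gives a nondegenerate real solution $x_i=t^{-v_i}\xi_i$ of the corresponding system for $U'$, with $\xi$ in a fixed compact subset of $(\R^*)^n$. Different simplices in the same copy have different vectors $v$. After decreasing $t_U$, their solutions are therefore distinct.

Finitely many of the sets $\mathcal N_U$ cover $G_n(\R^k)$. Choose $t$ smaller than the corresponding numbers $t_U$. The bound now follows from (2).
\end{proof}

We apply this to the simplex of polynomials of degree at most $q$. In the coordinates $y_i=\alpha_i+\dots+\alpha_n$ it is given by $q\ge y_1\ge\dots\ge y_n\ge0$. The hyperplanes $y_i\in\Z$ and $y_i-y_j\in\Z$ cut it into $q^n$ unimodular simplices, and at most $(n+1)!$ of them share a vertex. This standard triangulation is regular, with $\omega=\sum y_i^2+\sum_{i<j}(y_i-y_j)^2$. Indeed, if each square is replaced by its piecewise linear interpolation at the integers, one obtains a convex function whose domains of linearity are exactly the simplices. So for polynomials of degree at most $q$, Proposition \ref{sparse} gives the bound
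\begin{equation}\label{simplex}
e\,q^n-C_n(k-n).
\end{equation}

\subsection{Proof of Theorem B}

Fix a real frame of level $a$. In parts (1) and (2) there is nothing to prove unless the asserted bound is positive. It then suffices to construct one linear map $\psi:\R^k\to H^0(X,L^d)$ such that $\psi(u_1),\dots,\psi(u_n)$ satisfy the bound for all independent $u_1,\dots,u_n$. Such a map is injective, since a system containing the zero section has no nondegenerate solution. By Lemma \ref{stable}, applied on $X(\R)$, the bound also holds for all subspaces close to the image of $\psi$.

(1) Let $d=aq$, so that $D=eq^n$. Apply Proposition \ref{sparse} with a single copy of the simplex. We obtain a linear map $\phi$ from $\R^k$ to the polynomials of degree at most $q$, for which every system has at least $q^n-C_n(k-n)$ nondegenerate real solutions. By Lemma \ref{stable}, this many solutions can always be found in one bounded set $B\subset\R^n$, independent of the system. Put
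$$\psi(u)=s_0^q\,\phi(u)(z/\lambda).$$
The map $z$ sends disjoint neighbourhoods of $p_1,\dots,p_e$ in $X(\R)$ diffeomorphically onto a ball around $0$. For small $\lambda$ this ball contains $\lambda B$. Each solution in $B$ then gives $e$ nondegenerate real solutions on $X$. Their total number is at least $D-C_ne(k-n)$.

(2) Write $d$ as in (\ref{split}). Apply Proposition \ref{sparse} with $e$ copies of the simplex, and put
$$\psi(u)=T_\lambda\big(\phi_1(u),\dots,\phi_e(u)\big).$$
Use Lemma \ref{transplant}, and Lemma \ref{stable} on the disjoint union of $e$ copies of $\R^n$. They show that for small $\lambda$ every system has at least the number (\ref{simplex}) of nondegenerate real solutions on $X$. The claim follows from (\ref{volume}).

(3) Choose general elements $f_1,\dots,f_{n-1}\in V$. Since $V$ is base point free, each $X_i=\{f_1=\dots=f_i=0\}$ is smooth of codimension $i$. Since $L$ is ample, $X_i$ is geometrically connected for $i\le n-1$. A section of $L^d$ on $X_{i-1}$ which vanishes on $X_i$ is therefore a constant multiple of $f_i$. Hence the restriction of $V$ to the irreducible curve $C=X_{n-1}$ has dimension $k-n+1$.

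Choose $j=\lfloor(k-n)/2\rfloor$ pairs of conjugate non-real points on $C$. They impose at most $2j\le k-n$ real linear conditions. So some $f_n\in V$ vanishes at all of them without vanishing on $C$. The system $f_1=\dots=f_n=0$ has at least $2j\ge k-n-1$ isolated non-real solutions. These persist under a small perturbation inside $V$, and a general perturbation is transversal. \qed

\medskip
The Corollary of the introduction is contained in the following statement.

\begin{co}\label{ahlfors}
Let $a$ be the level of a real frame and $e=a^n\deg L$.
\begin{enumerate}
\item For every $q\ge1$ there is a finite real morphism $X\to\P^n$ of degree $eq^n$ such that every real fibre has at most $C_ne$ non-real points, counted with multiplicity.
\item For every large $q$ there is a real embedding $X\subset\P^{2n+1}$ of degree $eq^n$ such that every real linear subspace of codimension $n$ meets $X$ transversally in at least $eq^n-(n+2)C_ne$ real points.
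\end{enumerate}
\end{co}

\begin{proof}
Apply Theorem B(1) with $d=aq$, and with $k=n+1$ and $k=2n+2$ respectively. A non-empty open subset of a real Grassmannian is Zariski dense, so we may take $V$ general. In the first case $V$ is then base point free. In the second case it defines an embedding, provided that $L^d$ is very ample.
\end{proof}

\section{Examples}

\subsection{Veronese maps}

For $X=\P^n$ and $L=\mathcal O(1)$ the homogeneous coordinates form a real frame of level $1$. So for every $d$ there are $n+1$ real forms of degree $d$, without common complex zero, such that any $n$ independent real linear combinations of them have at least $d^n-n^2(n+1)!$ real common zeros. By \cite[Corollary 2.22]{KS} the constant cannot be replaced by $0$ when $n,d\ge2$.

For example, in every degree $d$ there is a base point free net of plane curves in which every real pencil has at least $d^2-24$ real base points. The topological degree of a net never exceeds $\frac34d^2+O(d)$ in absolute value.

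\subsection{Large linear families}

We have $h^0(L^d)=D/n!+O(d^{n-1})$. Fix $0<\varepsilon<1$, and apply Theorem B(2) with $k=\lfloor\varepsilon\,h^0(L^d)\rfloor$. We obtain a subspace of relative dimension $\varepsilon+o(1)$ in $H^0(X,L^d)$ in which \emph{every} system of $n$ independent equations has at least
$$\big(1-n^2(n+1)\varepsilon-o(1)\big)D$$
real solutions. By Theorem B(3), a loss proportional to $\varepsilon$ is unavoidable for base point free subspaces.

On the circle the bound of Theorem B(3) is attained. The trigonometric polynomials with frequencies from $m\ge1$ to $d$ form a space of dimension $k=2(d-m+1)$. By the Sturm--Hurwitz theorem, each non-zero element has at least $2m=D-(k-2)$ real zeros, where $D=2d$.

\subsection{Grassmann manifolds}

Let $X$ be the Grassmannian of $l$-planes in $\R^N$ with $0<l<N$, so that $n=l(N-l)$. Let $L$ be the Pl\"ucker bundle. Then $K=L^{-N}$, and a relative orientation exists exactly when $d(n+1)\equiv N$ mod $2$. For these $d$, the degrees of the central projections in the $d$-th multiple of the Pl\"ucker embedding fill a progression which ends at $c_nd^n\deg L+O(d^{n-1})$.

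The Pl\"ucker embedding has a transversal linear section consisting only of real points \cite{So}, so there is a real frame of level $1$. By Corollary \ref{ahlfors}, for every $d$ there is a projection with at most $C_n\deg L$ non-real points in each real fibre. This holds also when no relative orientation exists.

\subsection{Sparse systems}

Let $P$ be a lattice polytope with a regular unimodular triangulation, as in Proposition \ref{sparse}. Taking $e=1$ and $k=n+1$, we obtain $n+1$ polynomials with exponents in $P$ such that any $n$ independent real linear combinations have at least
$$n!\,\vol(P)-n^2\kappa$$
real solutions in the torus. Thus the lower bound differs from the number of complex solutions of a general system only by a quantity which is local in the triangulation. The lower bounds of \cite{SS}, which are degrees, require a balanced triangulation and an orientability condition. Neither is needed here.

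\end{document}
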